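# The LMO splicing formula by change of meridian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Massuyeau–Moussard splicing formula for the LMO invariant. It treats arbitrary framed knots in rational homology spheres, with additional links, all at once. The right-hand side of the formula turns out not to depend on which curves of the splicing torus are called meridians. We may therefore give both knots the same meridian, and the splice is then a single integral surgery on their connected sum.

## 1. The theorem and what is new

### Notation

Manifolds and links are oriented, links are framed, and QHS means rational homology 3-sphere. We write $Z(N,L)$ for the Kontsevich–LMO invariant of a link $L$ in a QHS $N$, normalized as the Århus integral [Å, BL, MM]. Let $\Omega$ be the wheels element and $\theta$ the theta graph. Put
$$\omega=\langle\Omega,\Omega\rangle,\qquad \varepsilon^c=\exp(c\,\theta/48),\qquad \operatorname{sgn}0=0.$$

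We use the usual calculus notation for Jacobi diagrams [Å, II, §2].

- $F(x)$ is a series of diagrams with unordered legs labelled $x$, possibly also attached to some skeleton circles. Products are disjoint unions.
- $F(cx)$ is obtained by multiplying each diagram with $n$ such legs by $c^n$.
- $x^2$ and $xy$ are struts. The operators $\partial_x^2$ and $\partial_x\partial_y$ glue these struts to legs in all possible ways.
- $\langle F,G\rangle$ glues all $x$-legs of $F$ to all $x$-legs of $G$ in all possible ways.
- $[\,\cdot\,]_0$ sets the differentiated variables equal to zero.

The product rule and the chain rule hold for these operations. We only apply strut operators to series having no strut with both ends among the differentiated variables. Hence all sums are finite in each degree, and no vertex-free loops occur.

Let $\Upsilon_x=\chi_x\partial_{\Omega_x}$ be the wheeling isomorphism, which turns the $x$-legs into a skeleton circle. Let $K\subset N$ be a knot with self-linking number $\varphi\in\mathbb Q$, disjoint from a link $L$. Its wheeled invariant has the form
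$$W(x):=\Upsilon_x^{-1}Z(N,K\cup L)=e^{\varphi x^2/2}\,P(x),\tag{1}$$
where $P$ contains no strut $x^2$.

### Statement

For $i=1,2$, let $K_i$ be a knot in a QHS $M_i$, with exterior $X_i$, meridian $\mu_i$ and parallel $\rho_i$. Let $L_i\subset X_i$ be a link, possibly empty, and define $\varphi_i,W_i,P_i$ by (1). Form the splice $M=X_1\cup X_2$ by the gluing
$$\mu_1=p\mu_2+q\rho_2,\qquad -\rho_1=r\mu_2+s\rho_2,\qquad ps-qr=1,\tag{2}$$
which is the convention of [MM]. Put
$$t_1=q\varphi_1+s,\qquad t_2=q\varphi_2+p,\qquad \lambda=\varphi_1t_2+s\varphi_2+r.$$
In $H_1(X_i;\mathbb Q)=\mathbb Q\mu_i$ we have $\rho_i=\varphi_i\mu_i$. So (2) gives $H_1(M;\mathbb Q)\cong\mathbb Q/\lambda\mathbb Q$, and $M$ is a QHS exactly when $\lambda\ne0$.

Let $S(a/b)=12\,\mathfrak s(a,b)$, for $a,b$ coprime and $b>0$, where $\mathfrak s$ is the Dedekind sum. The negative of Rademacher's function is
$$R(p,q,r,s)=\begin{cases}S(s/q)-(p+s)/q&\text{if }q\neq0,\\ -r/s&\text{if }q=0.\end{cases}$$

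**Theorem** (Massuyeau–Moussard). *Suppose that $M$ is a QHS.*

**(a)** *With $\kappa=R(p,q,r,s)+3(\operatorname{sgn}q+\operatorname{sgn}\lambda)\operatorname{sgn}t_1$, we have*
$$Z(M,L_1\cup L_2)=\omega\,\varepsilon^{\kappa}\left\langle\big(e^{-\frac{t_2}{2\lambda}\partial_x^2}P_1\big)(-x/\lambda),\ \big(e^{-\frac{t_1}{2\lambda}\partial_x^2}P_2\big)(x)\right\rangle .$$

**(b)** *If the $K_i$ are null-homologous and carry their preferred parallels, then*
$$Z(M,L_1\cup L_2)=\omega\,\varepsilon^{-S(p/r)+(p+s)/r}\left\langle\big(e^{-\frac{p}{2r}\partial_x^2}W_1\big)(-x/r),\ \big(e^{-\frac{s}{2r}\partial_x^2}W_2\big)(x)\right\rangle .$$

Part (b) is the main theorem of [MM] (Theorem 3.1), together with its version for links (Theorem 5.1). Part (a) is their Theorem 6.2, together with the extension to links mentioned in their Remark 6.4.

To compare notations, write $\varphi_i=u_i/v_i$ in lowest terms with $v_i>0$. Their $\tau_i$ and $\lambda$ are our $v_it_i$ and $v_1v_2\lambda$. Their unframed invariant is $\varepsilon^{\varphi_i}P_i$, and their exponent is accordingly $\kappa-\varphi_1-\varphi_2$.

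### Previous work and the new proof

The only earlier proof I know is that of [MM]. It extends the proof by Bar-Natan and Lawrence [BL] of the rational surgery formula, which corresponds to taking $K_1$ to be the unknot. It has four stages.

1. Kirby calculus on toroidal cobordisms presents $M$ as surgery on $K_1$, $K_2$ and a Hopf chain of arbitrary length.
2. The Kontsevich integral of that chain is taken from [BL].
3. A Gaussian integral in as many variables is evaluated, using the corners of the inverse of a tridiagonal matrix.
4. The signature of that matrix is found from a theorem of Kirby and Melvin [KM].

Part (a) then takes a second computation, with further signature formulas.

**What is new here is the proof, which needs none of these four stages.** It consists of one integral surgery, one completion of the square in one variable, and a check of two elementary moves. The Euclidean algorithm serves only to show that a sequence of moves exists, and nothing is computed along that sequence. We use no result of [MM] and no rational surgery formula. Our inputs are listed in §2, and the earlier proof also rests on all of them.

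Several ingredients are classical. The description of surgery on a connected sum in Lemma 1 is well known (cf. [Go]). Viewing a change of filling as a Gaussian or Fourier transform is familiar from Chern–Simons theory [Ro], and a diagrammatic $SL_2(\mathbb Z)$-action due to D. Thurston is announced in the introduction of [BLT]. For the relation between Rademacher's function and paths of slopes, see [KM].

## 2. Standard facts

### The Kontsevich–LMO invariant

Let $\nu=Z(S^3,\text{unknot})$, and let $\#$ denote connected sum along the circle of $K$. For $\varphi\neq0$ and $F$ without struts $x^2$, Gaussian integration is defined by
$$\int e^{\varphi x^2/2}F(x)\,dx=\big[e^{-\frac1{2\varphi}\partial_x^2}F\big]_0 .$$

**(F1) Wheeling** ([BLT]; [BL, Theorems 3 and 3′]). We have $\Upsilon_x(FG)=\Upsilon_x(F)\,\#\,\Upsilon_x(G)$. The invariance hypothesis of Theorem 3′ is automatic here, since all additional skeleton components are closed.

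**(F2) Connected sum and framing** (see [BL, §3]). We have
$$\nu\,\#\,Z\big(N\#N',(K\#K')\cup L\cup L'\big)=Z(N,K\cup L)\,\#\,Z(N',K'\cup L').$$
Raising the framing of $K$ by one multiplies $Z$ by the exponential of half an isolated chord. That chord is $\Upsilon_x(x^2-\theta/24)$, so $W$ is multiplied by $\varepsilon^{-1}e^{x^2/2}$.

**(F3) Integral surgery.** If $\varphi\ne0$ and $N_K$ is the result of surgery on $K$, then
$$Z(N_K,L)=\omega\,\varepsilon^{3\operatorname{sgn}\varphi}\int\Upsilon_x^{-1}\big(\nu\,\#\,Z(N,K\cup L)\big)\,dx .$$
This is the defining formula of the Århus integral, with the values $\omega^{-1}\varepsilon^{\mp3}$ of its two normalizing constants [BL, §4]. Replacing $\chi_x^{-1}$ by $\Upsilon_x^{-1}$ does not change the integral, by integration by parts [Å, II, §2.5].

**(F4) The Hopf link** ([BLT, Theorem 4], with the constant from [BL, §4]). The zero-framed positive Hopf link in $S^3$ has invariant $\omega^{-1}\Upsilon_x\Upsilon_y(e^{xy})$.

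Formulas (1), (F2) and (F3) are often stated in $S^3$, but they hold in every QHS (cf. [BL, Remark 1.7]). Indeed, present $N$ by surgery on a link $C\subset S^3$, so that $Z(N,\cdot)$ is a normalized integral over the variables of $C$. Operations on $K$ commute with this integral, which gives (F2). Iterated integration [Å, II, Proposition 2.13], starting with the variables of $C$, gives (1) and (F3). Here the remaining covariance is the Schur complement of the linking matrix of $C$ in that of $C\cup K$. It equals $\varphi$, and it contributes $\operatorname{sgn}\varphi$ to the signature.

Combining (F1)–(F3), for $\varphi+\varphi'\neq0$ we obtain
$$Z\big((N\#N')_{K\#K'},\,L\cup L'\big)=\omega\,\varepsilon^{3\operatorname{sgn}(\varphi+\varphi')}\int W(x)\,W'(x)\,dx.\tag{3}$$

### Dedekind symbols

We use the following classical properties [RG]. The function $S$ is odd and $1$-periodic. We have $S(a/b)=S(a'/b)$ when $aa'\equiv1\pmod b$. For coprime nonzero $a,b$, the reciprocity law holds:
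$$S(a/b)+S(b/a)=\frac ab+\frac ba+\frac1{ab}-3\operatorname{sgn}(ab).$$
Writing $R=R(p,q,r,s)$, we deduce
$$R(s,q,r,p)=R,\qquad R(p,q,r-p,s-q)=R+1,\qquad R(r,s,-p,-q)=R+3\operatorname{sgn}(qs).\tag{4}$$
The first two identities are immediate; note that $p=s=\pm1$ if $q=0$. For $qs\neq0$, the third is reciprocity for $(q,s)$, because $p/q-r/s=1/(qs)$. Its two sides both equal $-r/s$ if $q=0$, and both equal $-p/q$ if $s=0$.

## 3. The proof

Since $[e^{c\,\partial_x\partial_y}F(x)G(y)]_0=\langle F(cx),G(x)\rangle$, the right-hand side of (a) is
$$E:=\omega\,\varepsilon^\kappa\,\big[e^{-D/2}P_1(x)P_2(y)\big]_0,\qquad D=\frac{t_2\,\partial_x^2+2\,\partial_x\partial_y+t_1\,\partial_y^2}{\lambda}.$$

### Equal meridians

**Lemma 1.** *Part (a) holds if $\mu_1=\mu_2$ and $\rho_1=-\rho_2$.*

*Proof.* The exterior of $K_1\#K_2$ consists of $X_1$ and $X_2$ glued along meridional annuli, with $\mu_1=\mu_2$. Its boundary is the union of the complementary annuli $B_i\subset\partial X_i$, and its parallel is the union of the two arcs $\rho_i\cap B_i$. The surgery solid torus is a product region between $B_1$ and $B_2$ that matches these arcs. Attaching it therefore completes the gluing of $\partial X_1$ to $\partial X_2$. This gluing reverses orientation, so $\rho_1=-\rho_2$. Thus $M$ is obtained by surgery on $K_1\#K_2$.

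Here $(p,q,r,s)=(1,0,0,1)$, so
$$\lambda=\varphi_1+\varphi_2,\qquad \kappa=3\operatorname{sgn}\lambda,\qquad D=(\partial_x+\partial_y)^2/\lambda.$$
By (3) and the product rule,
$$Z(M,L_1\cup L_2)=\omega\,\varepsilon^{3\operatorname{sgn}\lambda}\big[e^{-\frac1{2\lambda}\partial_x^2}\big(P_1(x)P_2(x)\big)\big]_0=E.\qquad\square$$

### Changing the meridian

Let $X$ be the exterior of a knot in a QHS, and fix a link $L\subset X$. A *marking* of $X$ is a basis $(\mu,\rho)$ of $H_1(\partial X;\mathbb Z)$ such that $\mu\cdot\rho=1$ on $-\partial X$ and $\mu\ne0$ in $H_1(X;\mathbb Q)\cong\mathbb Q$.

Filling $X$ along $\mu$ gives a QHS $N$. The core of the filling is a knot $K$ with meridian $\mu$ and parallel $\rho$. So each marking has its own $\varphi$ and $P$, and $\rho=\varphi\mu$ in $H_1(X;\mathbb Q)$. Consider the two moves
$$T:(\mu,\rho)\mapsto(\mu,\rho+\mu),\qquad\qquad J:(\mu,\rho)\mapsto(-\rho,\mu),$$
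where $J$ is allowed only if $\varphi\neq0$.

**Lemma 2.** *Any two markings of $X$ are related by moves $T^{\pm1}$ and $J$.*

*Proof.* Let $(\mu^*,\rho^*)$ be the target marking, and induct on $n=|\mu\cdot\mu^*|$. The move $T$ changes $\rho\cdot\mu^*$ by $\pm n$ and changes $\varphi$ by $1$.

If $n\ge2$, then $\rho\cdot\mu^*$ is prime to $n$, so two consecutive choices of parallel satisfy $|\rho\cdot\mu^*|<n$. At least one of them has $\varphi\ne0$, and applying $J$ to it lowers $n$.

If $n=1$, a power of $T$ makes $\rho=\pm\mu^*$. Then $\varphi\neq0$, and $J$ lowers $n$.

If $n=0$, then $\mu=\pm\mu^*$. If the sign is wrong, use $T$ to ensure $\varphi\ne0$ and apply $J$ twice. A power of $T$ then makes $\rho=\rho^*$. $\square$

**Lemma 3.** *The move $T$ replaces $(\varphi,P)$ by $(\varphi+1,\varepsilon^{-1}P)$. The move $J$ replaces $\varphi$ by $-1/\varphi$ and $P(x)$ by*
$$\varepsilon^{3\operatorname{sgn}\varphi}\,\big(e^{-\frac1{2\varphi}\partial_x^2}P\big)(-x/\varphi).$$

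*Proof.* The first claim is (F2).

The knot of the marking $(-\rho,\mu)$ is the core of the surgery torus in $N_K$. It is isotopic to its parallel $\mu$ with the framing given by $\partial X$, that is, to a zero-framed meridian of $K$. The union of $K$ and this meridian is the connected sum of $K$ with a zero-framed positive Hopf link.

Apply (3), taking $K'\cup L'$ to be that Hopf link. By (F4), $W'=\omega^{-1}\Upsilon_y(e^{xy})$, and $\Upsilon_y$ commutes with integration in $x$. The new wheeled invariant is therefore $\varepsilon^{3\operatorname{sgn}\varphi}$ times
$$\int e^{\varphi x^2/2}e^{xy}P(x)\,dx=\Big(e^{-\frac1{2\varphi}(\partial_x+y)^2}P(x)\Big)\Big|_{x=0}=e^{-\frac{y^2}{2\varphi}}\,\big(e^{-\frac1{2\varphi}\partial_x^2}P\big)(-y/\varphi).$$
The first equality is the product rule, and the second is Taylor's formula. $\square$

Changing the markings of $X_1$ and $X_2$ does not change the pair $(M,L_1\cup L_2)$. It changes only its description by $\varphi_i$, $P_i$ and (2).

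**Lemma 4.** *$E$ does not depend on the markings of $X_1$ and $X_2$.*

*Proof.* Exchanging the two sides in (2) exchanges $p$ with $s$ and $t_1$ with $t_2$, and fixes $q,r,\lambda$. It fixes $R$ by (4). It also fixes $(\operatorname{sgn}q+\operatorname{sgn}\lambda)\operatorname{sgn}t_1$: if $q\lambda<0$ the first factor vanishes, and otherwise $t_1t_2=1+q\lambda>0$. So $E$ is symmetric in the two sides.

By Lemma 2, it now suffices to check $T$ and $J$ on $X_1$. Write $\varphi=\varphi_1$, and use primes for the data after a move. Substitution in (2) gives:

| move | $(p',q',r',s')$ | $t_1'$ | $t_2'$ | $\lambda'$ |
|---|---|---|---|---|
| $T$ | $(p,\ q,\ r-p,\ s-q)$ | $t_1$ | $t_2$ | $\lambda$ |
| $J$ | $(r,\ s,\ -p,\ -q)$ | $-t_1/\varphi$ | $\lambda-\varphi t_2$ | $-\lambda/\varphi$ |

For $T$, we have $D'=D$ and $P_1'=\varepsilon^{-1}P_1$, while $\kappa'=\kappa+1$ by (4). Hence $E'=E$.

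For $J$, the table gives
$$D'=\frac{\varphi(\varphi t_2-\lambda)\,\partial_x^2-2\varphi\,\partial_x\partial_y+t_1\,\partial_y^2}{\lambda}.$$
By the chain rule, the substitution $x\mapsto-x/\varphi$ of Lemma 3 amounts to replacing $\partial_x$ by $-\partial_x/\varphi$ in $D'$. This turns $D'$ into $D-\partial_x^2/\varphi$. The operator $e^{-\frac1{2\varphi}\partial_x^2}$ of Lemma 3 cancels the extra term, so
$$\big[e^{-D'/2}P_1'(x)P_2(y)\big]_0=\varepsilon^{3\operatorname{sgn}\varphi}\big[e^{-D/2}P_1(x)P_2(y)\big]_0 .$$

It remains to show that $\kappa'+3\operatorname{sgn}\varphi=\kappa$. The table gives $\operatorname{sgn}(\lambda't_1')=\operatorname{sgn}(\lambda t_1)$, so by (4) the required equality is
$$\operatorname{sgn}\varphi+\operatorname{sgn}(qs)=\operatorname{sgn}(qt_1)+\operatorname{sgn}(\varphi st_1).$$
Put $a=q\varphi$, so that $t_1=a+s$, and multiply by $\operatorname{sgn}\varphi$. The equality becomes
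$$1+\operatorname{sgn}(as)=(\operatorname{sgn}a+\operatorname{sgn}s)\operatorname{sgn}(a+s).$$
Since $(a,s)\neq(0,0)$, both sides equal $2$, $1$ or $0$ according as $as$ is positive, zero or negative. $\square$

### Proof of the theorem

**(a)** Choose a primitive class $m$ on the splicing torus that is nonzero in both $H_1(X_1;\mathbb Q)$ and $H_1(X_2;\mathbb Q)$. This excludes only two slopes. Complete $m$ to a marking $(m,l)$ of $X_2$. The two boundary orientations are opposite, so $(m,-l)$ is a marking of $X_1$.

For these markings, $E=Z(M,L_1\cup L_2)$ by Lemma 1. By Lemma 4, the same holds for the original markings.

**(b)** Here $\varphi_1=\varphi_2=0$, so $P_i=W_i$ and $(t_1,t_2,\lambda)=(s,p,r)$. Applying the third, the first, and again the third identity of (4), we find
$$\begin{aligned}
\kappa&=R(p,q,r,s)+3\operatorname{sgn}(qs)+3\operatorname{sgn}(rs)\\
&=R(r,s,-p,-q)+3\operatorname{sgn}(rs)\\
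&=R(-q,s,-p,r)+3\operatorname{sgn}(rs)\\
&=R(-p,r,q,-s)\\
&=-S(s/r)+(p+s)/r .
\end{aligned}$$
Finally, $S(s/r)=S(p/r)$ because $ps\equiv1\pmod r$. So (b) is a special case of (a). $\blacksquare$
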